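# CMC doublings by calibration and weighted perimeter

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of Mazurowski's theorems on constant mean curvature (cmc) doublings of minimal hypersurfaces of index zero or one. Like the original, it starts from Zhou's min-max theorem. A weight on the perimeter confines the solution, so min-max theory needs no modification. The widths are bounded below using the divergence theorem and elementary properties of BV functions, without regularity theory. The same weight also removes the genericity assumption in the index one case.

## 1. Results

Throughout, $(M^{n+1},g)$ is closed and connected, $3\le n+1\le 7$, and $\Sigma\subset M$ is a closed, connected, embedded, two-sided minimal hypersurface. We write $|\cdot|$ for volume or area. For a set $E$ of finite perimeter, with reduced boundary $\partial E$ and outer normal $\nu$, put
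$$A(E)=|\partial E|-\varepsilon|E|.$$
Critical points have mean curvature $H=\operatorname{div}\nu=\varepsilon$.

A smooth immersed hypersurface is *almost embedded* if locally it is one embedded sheet, or two that touch without crossing. Its *index* refers to deformations by ambient vector fields, as in [Z]. An *embedded minimal cycle* is a sum of disjoint closed embedded minimal hypersurfaces with positive integer multiplicities. On a two-sided hypersurface we write
$$q=|\mathrm{II}|^2+\operatorname{Ric}(\nu,\nu),\qquad L=\Delta+q,\qquad Q(u)=\int|\nabla u|^2-qu^2 .$$

### The stable case

**(S)** On a neighbourhood of $\Sigma$ there is a smooth function $f$ with values in $(-\alpha,\alpha)$ whose level sets $\Sigma^\beta$, $|\beta|<\alpha$, are closed hypersurfaces diffeomorphic to $\Sigma^0=\Sigma$. Its gradient does not vanish off $\Sigma$. The mean curvature vector of $\Sigma^\beta$ has length $|\beta|$ and points toward $\Sigma$.

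Let $\Omega^\beta=\{|f|<\beta\}$ be the region between $\Sigma^{-\beta}$ and $\Sigma^\beta$.

**Theorem 1.** *Assume (S). For every $0<\varepsilon<\alpha$ there is an open set $\Theta^\varepsilon$, with closure in $\Omega^\varepsilon$, whose boundary $\Lambda^\varepsilon$ is a nonempty almost embedded $\varepsilon$-cmc hypersurface of index at most $1$. Moreover $|\Lambda^\varepsilon|\to2|\Sigma|$ as $\varepsilon\to0$.*

**Theorem 2.** *If $n=2$ and $\varepsilon$ is small, $\Lambda^\varepsilon$ is embedded and consists of two graphs joined by a catenoidal neck. Precisely, every sequence $\varepsilon_j\to0$ has a subsequence with points $p_j\to p\in\Sigma$ and scales $r_j\to0$ such that:*

*(a) dilated by $1/r_j$ about $p_j$, the surfaces $\Lambda^{\varepsilon_j}$ converge locally smoothly to a catenoid with multiplicity one;*

*(b) for each small $\rho>0$ and large $j$, the part of $\Lambda^{\varepsilon_j}$ over the disc $D_\rho(p)\subset\Sigma$ is an annulus, and the rest consists of two graphs over $\Sigma\setminus D_\rho(p)$ that tend smoothly to zero.*

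### The index one case

**(U)** $\Sigma$ has index one, $L$ is invertible, and the solution of $L\phi=1$ is positive.

In this case a neighbourhood of $\Sigma$ is foliated by $|\beta|$-cmc hypersurfaces $\Sigma^\beta$ whose mean curvature vectors point away from $\Sigma$.

**Theorem 3.** *Assume (U). For small $\varepsilon>0$ there is an almost embedded $\varepsilon$-cmc hypersurface $\Lambda^\varepsilon\ne\Sigma^\varepsilon\cup\Sigma^{-\varepsilon}$ of index at most $3$, and $|\Lambda^\varepsilon|\to2|\Sigma|$.*

**Theorem 4.** *If also $2\Sigma$ is the only embedded minimal cycle of area $2|\Sigma|$, then $\Lambda^\varepsilon\to2\Sigma$ as varifolds.*

**Theorem 5.** *Under (U) alone, the hypersurfaces in Theorem 3 can be chosen to be connected and to converge to $2\Sigma$ as varifolds.*

### Previous work

Pacard and Sun [PS] constructed cmc doublings by gluing when $n\ge3$, $L$ is invertible, and $L^{-1}1$ has one sign and a nondegenerate critical point. Theorems 1–4 are the four main theorems of Mazurowski [M], who also showed that the extra hypothesis of Theorem 4 holds for generic metrics. The exclusion of $\Sigma^\varepsilon\cup\Sigma^{-\varepsilon}$ in Theorem 3 is implicit in his proof.

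I know of no other proof of these theorems. Stryker's min-max theorem with barriers [St] gives another way to confine solutions, but it is proved by redoing min-max theory with an obstacle.

### What is new

We keep Mazurowski's choice of a one-parameter and a three-parameter min-max problem, and replace the arguments that make them work.

| Step | In [M] | Here |
|---|---|---|
| Confinement | A deformation lemma and changes inside Zhou's proof | A weight on the perimeter |
| Width, stable case | Quantitative minimality, adapting [IM] and [W] | One vector field |
| Width, index one | The same, with simplicial approximation and homotopy interpolation | BV compactness and the Poincaré–Miranda theorem |
| Initial families | Discretization, interpolation and the catenoid estimate | Explicit sets and a Taylor expansion |
| Neck | Successive rescalings adapted from [CKM] | Monotonicity, at all intermediate scales at once |

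No lemma of [M] is used. Theorem 5 appears to be new. It is proved in Section 8 and is not needed for Theorems 1–4.

## 2. Min-max with a weight

Let $\mathcal C$ be the space of sets of finite perimeter, with distance $|E\triangle F|$. Let $I$ be a product of $k$ compact intervals. A *family* is a continuous map $\Phi:I\to\mathcal C$ whose perimeter is continuous. By Reshetnyak's theorem this is the same as continuity in the $\mathbf F$-topology of [Z], and it does not depend on the metric.

For a smooth function $h>0$ put $A^h(E)=|\partial E|-\int_Eh$. The *width* of $\Phi$ is
$$W=\inf\ \limsup_{i}\ \max_I A^h\circ\Psi_i .$$
The infimum is over sequences of families $\Psi_i$ joined to $\Phi$ by homotopies in $\mathcal C$ that converge to $\Phi$ on $\partial I$, uniformly in the $\mathbf F$-metric. We use the following results of Zhou.

**(Z1) Min-max** [Z, Theorems 1.7 and 3.1]. *If $W>\max\{0,\max_{\partial I}A^h\circ\Phi\}$, there is an open set $\Theta$ with $A^h(\Theta)=W$ whose boundary is almost embedded, has $H=h$, and has index at most $k$.*

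**(Z2) Compactness** [Z, §2]. *Let $\Lambda_j$ be almost embedded boundaries of bounded area with $H=h_j>0$, where $h_j\to h$ smoothly.*

- *If $\Lambda_j$ is stable in $B_r(x)$ and $x\in\Lambda_j$, then $|\mathrm{II}|(x)\le C/r$.*
- *If the indices are at most $k$, a subsequence converges to a closed almost embedded hypersurface with $H=h$, possibly with multiplicity. The convergence holds as varifolds, in Hausdorff distance, and smoothly away from at most $k$ points. If $h=0$, the limit is an embedded minimal cycle whose support has index at most $k$.*

Zhou works with a generic class of functions that contains all positive Morse functions. Genericity plays no role in (Z2). To obtain (Z1) for every $h>0$, approximate $h$ by positive Morse functions and apply (Z2). The widths converge, because the functionals converge uniformly. The limit has multiplicity one, because adjacent sheets have opposite normals and $h\ne-h$. The index bound persists, because second variations along fixed ambient fields converge.

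For a smooth function $w\ge1$ define
$$A_w(E)=\int_{\partial E}w-\varepsilon|E| .$$

**Proposition 6.** *Let $\Phi$ be a family and let $G:\mathcal C\to\mathbb R^k$ be Lipschitz. Suppose that each $G_i\circ\Phi$ is negative on the lower $i$-th face of $I$ and positive on the upper one, and that*
$$\ell:=\inf_{G=0}A>\max\{0,\ \max_{\partial I}A\circ\Phi\}.$$
*Suppose $w=1$ on every $\partial\Phi(z)$. Then $A_w$ has a critical point $\Theta$ of index at most $k$, with almost embedded boundary, such that*
$$wH+\partial_\nu w=\varepsilon,\qquad \ell\le A_w(\Theta)\le\max_I A\circ\Phi .$$

*Proof.* The functional $A_w$ is $A^h$ for the metric $w^{2/n}g$ and the function $h=\varepsilon w^{-(n+1)/n}$. If $\Psi$ is close to $\Phi$ on $\partial I$, then $G\circ\Psi$ satisfies the same sign conditions. It therefore has a zero, by the Poincaré–Miranda theorem. Since $A_w\ge A$, the width is at least $\ell$. Since $A_w=A$ along $\Phi$, (Z1) applies. The displayed equation is the Euler–Lagrange equation of $A_w$. ∎

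## 3. Two formulas

Let $\Omega$ be an open set with smooth embedded boundary $\Gamma$ of mean curvature $\varepsilon$. Let $t$ be the signed distance to $\Gamma$, negative in $\Omega$. For $E\in\mathcal C$ put
$$\sigma=1_E-1_\Omega,\qquad D=\int_M t\sigma=\int_M|t||\sigma| .$$
Constants may depend on $\Omega$ but not on $E$.

For every Lipschitz vector field $X$, the divergence theorem gives
$$A(E)-A(\Omega)=\int_{\partial E}(1-X\cdot\nu)-\int_\Gamma(1-X\cdot\nabla t)+\int_M\sigma\,(\operatorname{div}X-\varepsilon).\tag{1}$$

Since $t=0$ on $\Gamma$, the function $t^2|\sigma|$ has total variation at most $2D+\int_{\partial E}t^2$. Its integral is at most $CD$. Hölder's inequality and the embedding $BV\subset L^{(n+1)/n}$ give
$$\int_M t^2|\sigma|\le C\,|E\triangle\Omega|^{1/(n+1)}\Big(D+\int_{\partial E}t^2\Big).\tag{2}$$

Identities like (1) underlie the quantitative and local calibrations of [DM] and [FHLS]. Our use of a field whose length decreases away from $\Gamma$ follows [FHLS].

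## 4. Proof of Theorem 1

Put $\Omega=\Omega^\varepsilon$. Let $N$ be the unit normal of the leaves pointing toward larger $f$, so that $\Sigma^\beta$ has mean curvature $\beta$ with respect to $N$. We use the usual comparison:

**(C)** A hypersurface touching $\Sigma^\beta$ from the side $f\le\beta$ has mean curvature at least $\beta$ with respect to $N$ at the contact point. From the side $f\ge\beta$, it has mean curvature at most $\beta$.

**Step 1: the mountain pass.** Choose a smooth field $Y$ with $|Y|\le1$ that equals $\nabla|f|/|\nabla f|$ near $\Gamma$. Near $\Gamma$ we have $\operatorname{div}Y-\varepsilon=|f|-\varepsilon$, which has the sign of $t$ and size comparable to $|t|$. Elsewhere $|t|$ is bounded below. So on all of $M$, for some $c>0$,
$$\sigma(\operatorname{div}Y-\varepsilon)\ge(2c|t|-Ct^2)|\sigma| .$$
Take $X=(1-\theta t^2)Y$ in (1), where $0<\theta\le c/2$ and $\theta t^2\le1$. Using (2), we get
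$$A(E)-A(\Omega)\ge\theta\int_{\partial E}t^2+cD-C\int_M t^2|\sigma|\ge\frac\theta2D$$
whenever $|E\triangle\Omega|$ is small. Also $D\ge c'|E\triangle\Omega|^2$, because $|\{|t|<r\}|\le Cr$. Hence, for small $\delta\in(0,|\Omega|)$,
$$\inf_{|E\triangle\Omega|=\delta}A>A(\Omega),\qquad \inf_{|E|=\delta}A\ge c''\delta^{n/(n+1)}-\varepsilon\delta>0 .$$
The second bound is the isoperimetric inequality. Set $G(E)=\delta-|E\triangle\Omega|$ if $A(\Omega)\ge0$, and $G(E)=|E|-\delta$ otherwise.

Let $m$ be a Morse function on $M$ whose restriction to $\Gamma$ is Morse. Then $\Phi(s)=\Omega\cap\{m<s\}$ is a family running from $\emptyset$ to $\Omega$. The pair $\Phi,G$ satisfies the hypotheses of Proposition 6.

**Step 2: confinement.** Fix $\varepsilon<\beta_1<\beta_2<\beta_3<\alpha$. Let $w$ equal $1$ on $\Omega^{\beta_1}$, equal a large constant $K$ outside $\Omega^{\beta_2}$, and be a nondecreasing function of $|f|$ in between. Proposition 6 gives $\Lambda=\partial\Theta$ with
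$$\max\{0,A(\Omega)\}<A_w(\Theta)\le\max A\circ\Phi .\tag{3}$$

Outside $\Omega^{\beta_2}$ we have $H=\varepsilon/K\le\varepsilon$. If $\Lambda$ left $\Omega^{\beta_3}$, the monotonicity formula would give it area at least $a>0$ in $\{w=K\}$, with $a$ independent of $K$. Then $A_w(\Theta)\ge Ka-\varepsilon|M|$. For large $K$ this contradicts (3), so $\Lambda\subset\Omega^{\beta_3}$.

Let $\beta=\max_\Lambda|f|$, which is positive because $\Lambda\not\subset\Sigma$. By symmetry, suppose the maximum is attained on $\Sigma^\beta$. At such a point $\nu=\pm N$. The equation $wH+\partial_\nu w=\varepsilon$ and (C) give
$$\pm\varepsilon\ge w\beta+\partial_Nw\ge\beta .$$
So $\nu=N$ there, and $\beta\le\varepsilon$. Thus $w=1$ near $\Lambda$. It follows that $\Lambda$ is an $\varepsilon$-cmc of index at most $1$ and that $A(\Theta)>A(\Omega)$.

**Step 3: $\overline\Theta\subset\Omega$.** Suppose $\overline\Theta$ meets $\Sigma^\varepsilon$. Either $\Sigma^\varepsilon\subset\Theta$, or $\Lambda$ touches $\Sigma^\varepsilon$. In the latter case every touching sheet has $\nu=N$ by Step 2, and so coincides with $\Sigma^\varepsilon$ by the strong maximum principle. In both cases $\Theta\supset\{\beta<f<\varepsilon\}$ for some $\beta<\varepsilon$.

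Take the least such $\beta\ge-\varepsilon$. If $\beta>-\varepsilon$, a sheet of $\Lambda$ with $\nu=-N$ touches $\Sigma^\beta$ from below, and (C) gives $-\varepsilon\ge\beta$. Hence $\beta=-\varepsilon$. Then $\Theta\supset\Omega$ and $\Lambda\subset\partial\Omega$, so $A(\Theta)\le A(\Omega)$, a contradiction.

By symmetry, $\overline\Theta$ misses $\partial\Omega$. So $\Theta\setminus\Omega$ is open and closed in $M$, and is therefore empty.

**Step 4: area.** As $\beta\to0$, the leaves $\Sigma^\beta$ converge smoothly to $\Sigma$. This is clear if $\nabla f\neq0$ on $\Sigma$. In general, integrate $\operatorname{div}N=f$ between $\Sigma^\beta$ and parallel hypersurfaces tending to $\Sigma$. This gives $|\Sigma^\beta|\le|\Sigma|+|\beta||M|$. So the leaves converge with multiplicity one, and Allard's theorem applies.

For small $\varepsilon$ we may therefore take $m=m_0\circ\pi$ in Step 1, where $\pi$ is the nearest point projection to $\Sigma$ and $m_0$ is a fixed Morse function on $\Sigma$. The slices $\Omega\cap\{m=s\}$ then have area $o(1)$, uniformly in $s$. Both bounds in (3) tend to $2|\Sigma|$, and hence so does $|\Lambda|=A(\Theta)+\varepsilon|\Theta|$. ∎

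## 5. Proof of Theorem 2

Write $\Lambda_j=\Lambda^{\varepsilon_j}=\partial\Theta_j$. By Theorem 1 and the constancy theorem, $\Lambda_j\to2\Sigma$ as varifolds. Let $p_j$ maximize $|\mathrm{II}|$ on $\Lambda_j$, with value $1/r_j$, and assume $p_j\to p$. Put $d_j=\operatorname{dist}(\cdot,p_j)$ and $B_s=B_s(p_j)$. By the monotonicity formula,
$$\theta_j(s)=e^{Cs}\,\frac{|\Lambda_j\cap B_s|}{\pi s^2}$$
is nondecreasing for small $s$. Its limit in $j$ tends to $2$ as $s\to0$.

**Curvature concentrates.** Suppose the curvature were bounded along a subsequence. Then $\Lambda_j$ would be a union of ordered graphs over $\Sigma$, the top one having upward outer normal. Let $\beta<\varepsilon_j$ be the minimum of $f$ on the top graph. Then (C) gives $\varepsilon_j\le\beta$, which is false. So $r_j\to0$.

**The smallest scale.** As in [CKM] and [M], dilate by $1/r_j$ about $p_j$. A subsequence converges smoothly to a properly embedded minimal surface in $\mathbb R^3$, possibly with multiplicity. (Limit sheets that touch must coincide.) The component through the origin is nonflat and has index at most one.

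A complete two-sided minimal surface in $\mathbb R^3$ of index at most one is a plane, a catenoid or Enneper's surface [FS, LR]. So this component is a catenoid. Its area ratio at infinity is $2$, which is all that monotonicity allows. This proves (a), and also shows that
$$\theta_j(s_j)\to2\quad\text{whenever } s_j\to0\text{ and }s_j/r_j\to\infty.\tag{4}$$

The catenoid is unstable, so $\Lambda_j$ is unstable in $B_{R_0r_j}$ for some fixed $R_0$. Having index at most one, it is stable outside that ball. By (Z2) and the choice of $r_j$,
$$|\mathrm{II}|\le C/d_j\quad\text{on }\Lambda_j.\tag{5}$$
In particular, away from $p$ the surface consists of two graphs tending smoothly to zero.

**The intermediate scales.** Dilate by $1/s_j$, with $s_j$ as in (4). Any limit is stationary with constant area ratio $2$, so it is a cone. By (5) the convergence is smooth away from the origin. The link of the cone consists of great circles that do not cross, so the cone is a plane of multiplicity two.

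This holds for every such sequence $s_j$. Hence for large $R$, small $\rho$, large $j$ and every $s\in[Rr_j,\rho]$, the dilation by $1/s$ of $\Lambda_j\cap(B_{2s}\setminus B_{s/2})$ consists of two $C^1$-small graphs over a plane through the origin. So $d_j|_{\Lambda_j}$ has no critical value in $[Rr_j,\rho]$. Therefore $\Lambda_j\cap B_\rho$ is diffeomorphic to $\Lambda_j\cap B_{Rr_j}$, which is an annulus by (a). Replacing $B_\rho$ by the cylinder over $D_\rho(p)$ only moves the boundary circles within the two graphs. This proves (b).

**Embeddedness.** At scale $\rho$ and beyond, $\Theta_j$ lies between the two sheets, since $\Theta_j\subset\Omega^{\varepsilon_j}$. By continuity in $s$, the same holds down to scale $Rr_j$. Such sheets cannot touch: with respect to the upward normal, the lower has mean curvature $-\varepsilon_j$ and the upper has $+\varepsilon_j$. Inside $B_{Rr_j}$, embeddedness follows from (a). ∎

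## 6. Local minimality under volume constraints

Return to the setting of Section 3. Results like the next lemma are usually proved through the regularity of auxiliary minimizers; see [W, MR, AFM, IM]. We instead apply (1) twice.

**Lemma 7.** *Let the components $\Gamma_i$ of $\Gamma$ lie in disjoint open sets $U_i$. Suppose $Q(u)>0$ for every nonzero $u\in H^1(\Gamma)$ with mean zero on each $\Gamma_i$. Then there is $\delta>0$ such that $A(E)>A(\Omega)$ whenever*
$$0<|E\triangle\Omega|\le\delta\quad\text{and}\quad|E\cap U_i|=|\Omega\cap U_i|\ \text{ for all }i.$$

*Proof.* Otherwise there are sets $E_j$ satisfying the volume constraints, with $0<|E_j\triangle\Omega|\to0$ and $A(E_j)\le A(\Omega)$. Their perimeters are bounded. Put $\lambda=\sqrt D$, so $0<\lambda\to0$. We omit the index $j$ from $E$, $\sigma$ and $\lambda$.

Identify a thin tube $T=\{|t|<d\}\subset\bigcup U_i$ with $\Gamma\times(-d,d)$. On $T$ the volume element is $(1+O(t))\,dx\,dt$, and the Riccati equation gives
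$$\Delta t=\varepsilon-q(x)\,t+O(t^2).$$

**Step 1: an energy bound.** Take $X=\zeta\nabla t$ in (1), with $\zeta=(1-t^2/d^2)_+$. Since $|\operatorname{div}X-\varepsilon|\le C|t|$, we get $\int_{\partial E}(1-X\cdot\nu)\le C\lambda^2$. The integrand is $1$ outside $T$. On $T$ it equals
$$(1-\zeta)+\tfrac12\zeta|\nu-\nabla t|^2\ \ge\ \frac{t^2}{2d^2}+\frac18|\nu-\nabla t|^2 .$$
Together with (2), this gives
$$\int_{\partial E}t^2+\int_{\partial E\cap T}|\nu-\nabla t|^2\le C\lambda^2,\qquad\int_M t^2|\sigma|=o(\lambda^2).\tag{6}$$

**Step 2: a limiting height function.** Define functions on $\Gamma$ by
$$u_j(x)=\frac1\lambda\int_{-d}^d\sigma(x,t)\,dt,\qquad F_j(x)=\frac1{\lambda^2}\int_{-d}^dt\,\sigma(x,t)\,dt .$$
By (6), $\int_\Gamma F_j\to1$. The constraint $\int_{U_i}\sigma=0$ gives $\int_{\Gamma_i}u_j=O(D/\lambda)\to0$.

On $T$, the function $1_\Omega$ does not depend on $x$. So the $x$-derivatives of $\sigma$ are those of $1_E$. As measures, they are bounded by $C|\nu-\nabla t|$ times area on $\partial E$. The total variations on $\Gamma$ therefore satisfy
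$$\operatorname{Var}u_j\le\frac C\lambda\int_{\partial E\cap T}|\nu-\nabla t|,\qquad \operatorname{Var}F_j\le\frac C{\lambda^2}\int_{\partial E\cap T}|t|\,|\nu-\nabla t| .$$
Both are bounded, by (6) and Cauchy–Schwarz. The means on each $\Gamma_i$ are also bounded. By BV compactness, along a subsequence $u_j\to u$ and $F_j\to F$ in $L^1(\Gamma)$.

If $1_E(x,\cdot)$ is nonincreasing on $(-d,d)$, direct integration gives $F_j(x)=u_j(x)^2/2$. By one-dimensional slicing [AFP, §3.11], almost every other normal segment contains a point of $\partial E$ where $\nu\cdot\nabla t<0$. At such a point $|\nu-\nabla t|^2>2$. By (6), the base points of these segments form a set of measure $O(\lambda^2)$. Hence
$$F=\tfrac12u^2,\qquad\int_\Gamma u^2=2,\qquad\int_{\Gamma_i}u=0 .$$

**Step 3: $Q(u)\le0$.** Fix $y\in C^\infty(\Gamma)$, extended to be independent of $t$. Let $0\le\kappa(t)\le1$ be a smooth cutoff supported in $(-d,d)$ and equal to $1$ near $0$. Take
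$$X=\kappa(t)\,\frac{\nabla t-\lambda\nabla y}{\sqrt{1+\lambda^2|\nabla y|^2}} .$$
Then $|X|\le1$, and $1-X\cdot\nabla t\le\frac12\lambda^2|\nabla y|^2$ on $\Gamma$. On $T$,
$$\operatorname{div}X-\varepsilon=-qt-\lambda\Delta_\Gamma y+O(t^2+\lambda^2),$$
and outside $T$ the left side is $O(t^2)$. By (6), $\int_M(t^2+\lambda^2)|\sigma|=o(\lambda^2)$. Drop the first integral in (1), which is nonnegative, divide by $\lambda^2$, and pass to the limit:
$$-\int_\Gamma u\,\Delta y-\frac12\int_\Gamma|\nabla y|^2\le\int_\Gamma qF=\frac12\int_\Gamma qu^2 .$$

Now let $y$ be a partial sum of the expansion of $u$ in eigenfunctions of $\Delta_\Gamma$. The left side becomes $\frac12\int|\nabla y|^2$. So $u\in H^1$ and $Q(u)\le0$. Since $u\neq0$ has mean zero on each $\Gamma_i$, this contradicts the hypothesis. ∎

## 7. Proof of Theorems 3 and 4

Let $\tau$ be the signed distance to $\Sigma$ in a fixed tubular neighbourhood, with halves $U_\pm=\{\pm\tau>0\}$. The implicit function theorem gives functions $\psi_\beta=\beta\phi+O(\beta^2)$, smooth in $\beta$, whose graphs $\Sigma^\beta$ have mean curvature $-\beta$ with respect to the upward normal. For small $\beta$ we have $\partial_\beta\psi_\beta>0$.

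Let $\Omega$ be the **exterior** of the slab between $\Sigma^{-\varepsilon}$ and $\Sigma^\varepsilon$. Its boundary has $H=\varepsilon$. Put $\mu=\int_\Sigma\phi>0$.

**Step 1: Lemma 7 applies to $\Omega$ and $U_\pm$.** On $\Sigma$ we have $Q(\phi,u)=-\int u$. So $Q(\phi)=-\mu<0$, and the $Q$-orthogonal complement of $\phi$ is the space of functions of mean zero. Since $Q$ is nondegenerate of index one, its lowest eigenvalue on that space is positive. This persists on $\Sigma^{\pm\varepsilon}$ for small $\varepsilon$.

**Step 2: the family.** For a small Lipschitz function $v$ on $\Sigma$, let $e(v)$ be the area of its graph plus $\varepsilon$ times the volume between the graph and $\Sigma$. For $v\ge0$ in a bounded set of Lipschitz functions, Taylor's formula gives
$$e\big(\pm\varepsilon v+O(\varepsilon^2)\big)=|\Sigma|+\varepsilon^2J(v)+O(\varepsilon^3),\qquad J(v)=\tfrac12Q(v)+\int_\Sigma v .$$
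Here the $O(\varepsilon^2)$ is measured in the Lipschitz norm. Note that $J(a\phi)=\frac\mu2-\frac\mu2(a-1)^2$.

We open a hole with a logarithmic cutoff, the idea behind the catenoid estimate [KMN]. Let $r$ be the distance to a point of $\Sigma$, and put
$$\chi=\Big(1-\frac{\log(1+r/\rho^2)}{\log(1+1/\rho)}\Big)_+,\qquad\eta_s=(1-s\chi)_+\quad(0\le s\le2).$$
The function $\chi$ is Lipschitz and supported in $\{r\le\rho\}$, and $\int|\nabla\chi|^2\le C/\log(1+1/\rho)$ because $n\ge2$. So $\eta_s\to1$ in $H^1$ as $\rho\to0$, uniformly in $s$. Fix $\rho$, independent of $\varepsilon$, such that
$$|J(a\eta_s\phi)-J(a\phi)|\le\frac\mu{32},\qquad\int_\Sigma\eta_s\phi\ge\frac34\mu$$
for all $s\in[0,2]$ and $a\in[\frac12,\frac32]$.

On $I=[\frac12,\frac32]^2\times[0,2]$ define
$$\Phi(a_+,a_-,s)=M\setminus\{\eta_s\psi_{-a_-\varepsilon}<\tau<\eta_s\psi_{a_+\varepsilon}\}.$$
The positive level sets of $\chi$ are null, so $|\{\eta_s=0\}|$ is continuous in $s$, and $\Phi$ is a family. We have $\Phi(1,1,0)=\Omega$ in $\mathcal C$, and
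$$A\circ\Phi=\sum_\pm e(\eta_s\psi_{\pm a_\pm\varepsilon})-2|\{\eta_s=0\}|-\varepsilon|M| .$$
Consequently
$$A\circ\Phi-A(\Omega)\le\varepsilon^2\mu\Big(\frac1{16}-\frac12\sum_\pm(a_\pm-1)^2\Big)-2|\{\eta_s=0\}|+O(\varepsilon^3).\tag{7}$$

For small $\varepsilon$, the right side is negative on the four side faces. It is also negative on the top face, where $\{\eta_2=0\}$ is a fixed disc. For the bottom face, the first variation formula shows that $\frac d{d\beta}e(\psi_{\pm\beta})$ has the sign of $\varepsilon-\beta$ when $\beta>0$. So the maximum there is at $a_\pm=1$. Thus
$$\max_{\partial I}A\circ\Phi=A(\Omega)>0 .$$

**Step 3: linking.** Fix such an $\varepsilon$. Let $S$ be the slab between $\Sigma^{-\varepsilon/2}$ and $\Sigma^{\varepsilon/2}$. Take $\delta$ as in Lemma 7, and smaller than the volume of the part of $S$ over $\{\eta_2=0\}$. Define $G=(G_+,G_-,G_3)$ by
$$G_\pm(E)=|\Omega\cap U_\pm|-|E\cap U_\pm|,$$
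$$G_3(E)=\Big(|E\triangle\Omega|-|G_+(E)|-|G_-(E)|\Big)+|E\cap S|-\delta .$$

We have $G_\pm\circ\Phi=\varepsilon\int_\Sigma(a_\pm\eta_s-1)\phi+O(\varepsilon^2)$. For small $\varepsilon$ this is negative at $a_\pm=\frac12$ and positive at $a_\pm=\frac32$.

The bracket in $G_3$ is always nonnegative, so $G_3\circ\Phi>0$ on the top face. On the bottom face the bracket vanishes, because the leaves are ordered, and $\Phi$ misses $S$. So $G_3\circ\Phi=-\delta$ there.

If $G(E)=0$, then $E$ satisfies the volume constraints and $|E\triangle\Omega|+|E\cap S|=\delta$. Since $E\cap S\subset E\triangle\Omega$, this gives
$$\delta/2\le|E\triangle\Omega|\le\delta .$$
By BV compactness and lower semicontinuity, $A$ attains its infimum on the closed set $\{G=0\}$. By Lemma 7, that infimum exceeds $A(\Omega)$.

**Step 4: conclusion.** Proposition 6 with $w=1$, together with (7), gives an almost embedded $\varepsilon$-cmc $\Lambda^\varepsilon=\partial\Theta$ of index at most $3$ with
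$$A(\Omega)<A_w(\Theta)\le A(\Omega)+O(\varepsilon^2).\tag{8}$$
Hence $|\Lambda^\varepsilon|\to2|\Sigma|$. If $\Lambda^\varepsilon$ were $\partial\Omega$, the sign of $H$ would force $\Theta=\Omega$, contrary to (8). This proves Theorem 3.

By (Z2), every subsequential limit of $\Lambda^\varepsilon$ is an embedded minimal cycle of area $2|\Sigma|$. This proves Theorem 4. ∎

## 8. Proof of Theorem 5

We repeat the last step with a suitable weight.

**Choice of a tube.** There is an open tube $T$ about $\Sigma$ such that $\Sigma$ is the only closed connected embedded minimal hypersurface in $\overline T$ with area at most $2|\Sigma|$ and index at most $3$. Otherwise, by Sharp's compactness theorem [Sh], a sequence of others would converge to a multiple of $\Sigma$. That theorem shows that either the convergence is smooth with multiplicity one, or the two-sided limit $\Sigma$ is stable. The first alternative contradicts the invertibility of $L$, and the second contradicts index one.

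**Choice of a weight.** Let $\omega\ge0$ be smooth with zero set $\overline T$. For $s>0$ put $w_s=1+s\omega$ and $g_s=w_s^{2/n}g$. Call $(s,V)$ *bad* if $V$ is an embedded minimal cycle for $g_s$, has $g_s$-area $2|\Sigma|$, and is not supported in $\overline T$. We claim that the values of $s$ occurring in bad pairs form a null set.

The space of pairs is second countable in the smooth topology. So it suffices to work near one bad pair $(s_0,V_0)$, with the multiplicities fixed. Write nearby cycles as graphs of normal sections over $V_0$. By the implicit function theorem, solve the minimal surface equation modulo the finite-dimensional kernel of the Jacobi operator. This gives a smooth family $V(s,z)$, with $z$ in that kernel, which contains every nearby $g_s$-minimal cycle.

Let $b(s,z)$ be the $g_s$-area of $V(s,z)$. At bad pairs, $b=2|\Sigma|$ and $\partial_zb=0$. Since $V_0$ is stationary for $g_{s_0}$,
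$$\partial_sb(s_0,0)=\int_{V_0}\omega>0 .$$
So $\{b=2|\Sigma|\}$ is locally a smooth graph $s=\gamma(z)$, and the bad values of $s$ are critical values of $\gamma$. Sard's theorem proves the claim. Fix an $s$ that occurs in no bad pair.

**Convergence.** For small $\varepsilon$, all boundaries in the family of Section 7 lie in $T$. So Proposition 6 applies with $w=w_s$, and gives $\Lambda^\varepsilon=\partial\Theta$ satisfying (8). By (Z2) in the metric $g_s$, every subsequential limit is an embedded minimal cycle of $g_s$-area $2|\Sigma|$ whose support has index at most $3$.

By the choice of $s$, the limit lies in $\overline T$, where $g_s$ and $g$ agree to infinite order. By the choice of $T$, it equals $2\Sigma$. Hausdorff convergence now puts $\Lambda^\varepsilon$ inside $T$ for small $\varepsilon$. There $w_s=1$, so $\Lambda^\varepsilon$ is an $\varepsilon$-cmc for $g$, of index at most $3$.

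**Connectedness.** By monotonicity and the constancy theorem, each component of $\Lambda^\varepsilon$ subconverges to a positive integer multiple of $\Sigma$. If $\Lambda^\varepsilon$ were disconnected along a sequence, it would have two components, each converging with multiplicity one. By Allard's theorem they would converge smoothly. Uniqueness in the implicit function theorem would then identify them with $\Sigma^{\pm\varepsilon}$. This gives $\Theta=\Omega$, contrary to (8). ∎
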